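\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\nH}{\nabla_{\mathcal{H}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title[Coupling of interacting hypoelliptic diffusions]{Coupling of interacting hypoelliptic diffusions and dimension-free gradient estimates}
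\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $n$ hypoelliptic diffusions which interact through a drift, with no assumption of reversibility. If the interaction is small in operator norm, as it is for mean-field spin glasses at high temperature, we show that two copies of the system can be coupled in time $O(\log n)$. For bounded local fields we also prove exponentially decaying gradient estimates with constants independent of $n$. For sub-Laplacians on Carnot groups and on compact manifolds, the Driver--Melcher inequality persists, uniformly in $n$, under bounded Lipschitz interactions of any strength. Finally, we show that non-Markovian couplings are indispensable: there are arbitrarily weak interactions between Brownian motions on a Heisenberg nilmanifold, or on a circle, for which every Markovian coupling needs time exponential in $n$.
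\end{abstract}

\maketitle

\section{Introduction}\label{s.1}

A coupling of a Markov process with semigroup $P_t$ is a pair $(X,X')$ of copies of the process, started from points $x$ and $x'$ and defined on one probability space. If $\tau$ is the time from which the two paths agree, then
\begin{equation}\label{e.aldous}
\|P_t(x,\cdot)-P_t(x',\cdot)\|_{TV}\leqslant \PP(\tau>t),
\end{equation}
where $\|\nu\|_{TV}=\sup_A|\nu(A)|$. For diffusions there is a \emph{maximal} coupling, which gives equality for all $t$ \cite{SS}. In practice one almost always uses \eqref{e.aldous} with a \emph{Markovian} coupling. We use this word in its widest sense, also called co-adapted: both $X$ and $X'$ are Markov processes with semigroup $P_t$ with respect to a common filtration.

Markovian couplings can give the wrong answer for hypoelliptic diffusions. This was shown for the Kolmogorov diffusion in \cite{BK}. Banerjee, Gordina and Mariano \cite{BGM} then constructed a coupling of Brownian motions in the Heisenberg group for which $\PP(\tau>t)$ is of order $t^{-1}$ when the starting points differ vertically, whereas no Markovian coupling does better than $t^{-1/2}$. They used it to prove gradient estimates, and asked in which situations non-Markovian methods give good bounds that Markovian ones cannot. Further examples were found in \cite{ABBF,LN,BCS}. In these works the dimension is fixed, and what is at stake is the rate of decay in $t$.

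This article takes up the question in high dimension, where the difference turns out to be between logarithmic and exponential time. We consider $n$ copies of a hypoelliptic diffusion on a manifold $M$, which interact through the directions of the noise:
\begin{equation}\label{e.system}
dX_i=V_0(X_i)\,dt+\sum_{a=1}^m V_a(X_i)\circ\big(dB_i^a+b_i^a(X)\,dt\big),\qquad i=1,\dots,n .
\end{equation}
A typical interaction is $b_i(x)=\sum_j J_{ij}K(x_i,x_j)$ for some matrix $J$. The classical theory of such systems goes back to Dobrushin and requires the influences of the sites on one another to be absolutely summable; see \cite{HS,Eb} for elliptic and \cite{DKZ,KOZ} for H\"ormander type generators. Its matrix norm versions, such as \cite{Ha}, involve the matrix $(|J_{ij}|)$. This excludes mean-field spin glasses and random networks. There the $J_{ij}$ have random signs and size $\beta/\sqrt n$, so the operator norm $\|J\|$ is of order $\beta$, while that of $(|J_{ij}|)$ is of order $\beta\sqrt n$. For Gibbs measures the following theorem overcame this obstacle.

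\begin{theorem}[Bauerschmidt--Bodineau \cite{BB}]
Let $J$ be a symmetric $n\times n$ matrix whose spectrum lies in an interval of length $\ell<N$. The probability measure on $(S^{N-1})^n$ with density proportional to $\exp(\frac12\sum J_{ij}\,x_i\cdot x_j)$ satisfies a logarithmic Sobolev inequality with a constant depending only on $N$ and $\ell$.
\end{theorem}

This result and its successors, such as \cite{EKZ,ABXY}, work with the explicit Gibbs measure. When $J$ is not symmetric the invariant measure of \eqref{e.system} is unknown, and these arguments have nothing to start from. The synchronous coupling helps if each site is contractive, or close enough to being so \cite{Mon}, but a site may be a circle or a sub-Riemannian manifold with no curvature bound. For asymmetric spin glass dynamics on bounded time intervals see \cite{AH}.

Our first result, Theorem \ref{t.coupling}, is a Dobrushin theorem for \eqref{e.system} under a condition on the \emph{signed} influence matrix. Suppose that one site forgets its starting point in time $T_0$, whatever the others do, and that this matrix has operator norm at most $1/(50\sqrt{T_0})$. Then there is a coupling with
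\[
\PP(\tau>t)\leqslant 5\,n^{3/2}\,2^{-t/(4T_0)} .
\]
No reversibility, ellipticity, curvature bound or special form of the interaction is required. The theorem applies, for instance, to noisy Kuramoto oscillators with arbitrary frequencies and any coupling matrix of norm at most $1/250$.

We now turn to gradient estimates. On a Riemannian manifold they follow from a Markovian coupling, and a drift is easy to include \cite{Cr}. For a sub-Laplacian the basic estimate is
\begin{equation}\label{e.DM}
|\nH P_tf|^2\leqslant K\,P_t|\nH f|^2 .
\end{equation}
It is due to Driver and Melcher \cite{DM} for the Heisenberg group and to Melcher \cite{Mel} for Carnot groups, and by Kuwada's duality \cite{Kuw} it is a statement about couplings. The version with first powers was proved by H.-Q.~Li \cite{Li} for the Heisenberg group, and recently by Baudoin and Yang \cite{BY} for all Carnot groups and compact sub-Riemannian manifolds. Already on the Heisenberg group $K$ does not tend to $1$ as $t\to0$. So \eqref{e.DM} has no infinitesimal form to which a drift could be added. Theorem \ref{t.horizontal} shows that it nevertheless survives bounded Lipschitz interactions of any strength, with $K=Ce^{Ct}$ independent of $n$. Theorem \ref{t.gradient} gives exponentially decaying gradient estimates for weakly interacting H\"ormander diffusions with drift. It yields Wasserstein contraction, a Poincar\'e inequality and Gaussian concentration for the unknown invariant measure, all uniformly in $n$.

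These conclusions cannot be reached by a Markovian coupling. In Theorem \ref{t.markov} we construct arbitrarily weak interactions for which every Markovian coupling keeps the two copies at distance of order $\sqrt n$ up to time $e^{cn}$. An exponential gap between Markovian coupling and mixing was found by Kumar and Ramesh \cite{KR} for a chain on matchings. Here it appears in every neighborhood of $n$ independent Brownian motions.

The proofs of the positive results condition on the \emph{entire paths} of all sites but one, much as the coupling of \cite{BGM} conditions on the entire path of one driving Brownian motion. Removing a site from the system is the idea of the cavity method \cite{MPV}. The use of one-site conditional inequalities is familiar from Helffer's method for Gibbs measures, see \cite{Led}. The new point is that the $n$ Girsanov densities which remove the individual sites are almost orthogonal, so that their errors add up in $\ell^2$.

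Section \ref{s.2} fixes the notation and collects facts about a single diffusion. Section \ref{s.3} contains the coupling results and Section \ref{s.4} the gradient estimates. Markovian couplings are treated in Section \ref{s.5}.

\section{Preliminaries}\label{s.2}

\subsection{Hypoelliptic diffusions}
Let $M$ be a compact connected Riemannian manifold without boundary, with distance $d$ and gradient $\nabla$. In this subsection and in Section \ref{s.4} we also allow $M$ to be a Carnot group with a left-invariant Riemannian metric. In that case smooth functions are understood to be bounded together with all left-invariant derivatives. Given smooth vector fields $V_0,\dots,V_m$, put
\[
L=\frac12\sum_{a=1}^mV_a^2+V_0,\qquad \nH g=(V_1g,\dots,V_mg).
\]
We write $\xi_t$ for the corresponding diffusion started at $x$, driven by a Brownian motion $Y$. Its semigroup is $p_t$, and $\Phi(t)$ is the derivative of $\xi_t$ with respect to $x$.

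\begin{assumption}[H\"ormander's condition]\label{a.H}
The manifold $M$ is compact. The fields $V_1,\dots,V_m$ and the iterated brackets of $V_0,\dots,V_m$ of length at least two span every tangent space. The operator $L$ has an invariant probability measure $\mu$ with a smooth positive density.
\end{assumption}

This holds whenever $M$ is compact and $V_1,\dots,V_m$ are bracket generating. It also holds for kinetic Brownian motion on the unit tangent bundle of a closed manifold of dimension at least two. Let
\[
\lambda_0=-\lim_{t\to\infty}t^{-1}\log\|p_t-\mu\|_{L^2(\mu)\to L^2(\mu)} .
\]

\begin{lemma}\label{l.single}
Under Assumption \ref{a.H} we have $\lambda_0>0$. For every $\lambda<\lambda_0$ and all sufficiently large $T$,
\[
p_T(x,\cdot)\geqslant\tfrac12\mu\quad\text{for all }x,\qquad |\nabla p_Tg|\leqslant\tfrac12e^{-\lambda T}p_T|\nabla g|\quad\text{for all smooth }g.
\]
\end{lemma}

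\begin{proof}
By H\"ormander's theorem $p_t$ has a smooth kernel $k_t$ with respect to $\mu$, so it is compact. Suppose that $p_1$ has norm $1$ on functions of mean zero. The norm is attained at some $g$, and by the equality case of Jensen's inequality $g$ is $p_1(x,\cdot)$-a.s.\ constant for almost every $x$. Then each continuous function $p_1\mathbf 1_{\{g>c\}}$ takes only the values $0$ and $1$, and so is constant. Hence $g$ is constant, a contradiction. Thus $\lambda_0>0$.

Let $\max(\lambda,0)<\lambda'<\lambda_0$. Writing $p_T-\mu=p_1(p_{T-2}-\mu)p_1$ gives $|k_T-1|+|\nabla_xk_T|\leqslant Ce^{-\lambda'T}$. So $k_T\geqslant\frac12$ for large $T$, and the $L^1$ Poincar\'e inequality on $M$ gives
\[
|\nabla p_Tg|\leqslant Ce^{-\lambda'T}\mu(|g-\mu g|)\leqslant C'e^{-\lambda'T}\mu(|\nabla g|)\leqslant 2C'e^{-\lambda'T}p_T|\nabla g|. \qedhere
\]
\end{proof}

We call $L$ a \emph{sub-Laplacian} in two cases. In the first, $M$ is compact, $V_1,\dots,V_m$ are bracket generating, and $L=-\frac12\sum V_a^*V_a$ for a smooth volume. In the second, $M$ is a Carnot group, $V_1,\dots,V_m$ is a left-invariant basis of the first layer, and $V_0=0$.

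We use two known facts. Let $\DD$ be the Malliavin derivative and $\DD^*$ its adjoint. All constants below are uniform in $x$.

\smallskip
\noindent\textbf{(F1)} (Kusuoka--Stroock \cite{KS,Kus}.) Suppose that Assumption \ref{a.H} holds or that $L$ is a sub-Laplacian. All moments of $\Phi(t)$ and of $\DD_r\xi_t$ are bounded on bounded time intervals. For $v\in T_xM$ and $0<t\leqslant1$ there is a Malliavin smooth random element $u$ of the Cameron--Martin space of $[0,t]$ such that
\begin{equation}\label{e.KS}
\DD_u\xi_t=\Phi(t)v,\qquad \|u\|_p+\|\DD^*u\|_p\leqslant C_p\,\kappa\quad\text{for all }p<\infty .
\end{equation}
If $t=1$ one can take $\kappa=|v|$. If $L$ is a sub-Laplacian and $v=\sum_{a\geqslant1}\zeta^aV_a(x)$, one can take $\kappa=|\zeta|/\sqrt t$.

\smallskip
\noindent\textbf{(F2)} For a sub-Laplacian, $|\nH p_tg|^{5/4}\leqslant Cp_t(|\nH g|^{5/4})$ for $0<t\leqslant1$. On Carnot groups this is proved in \cite{Mel}. On compact manifolds it follows from the same bound with first powers \cite[Theorem 8.6]{BY}.

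\begin{lemma}\label{l.poincare}
For a sub-Laplacian and $t\leqslant1$, we have $\|g(\xi_t)-p_tg(x)\|_{3/2}\leqslant C\sqrt t\,\|\nH g(\xi_t)\|_{3/2}$.
\end{lemma}

\begin{proof}
The variable on the left equals $\int_0^t\langle\nH p_{t-s}g(\xi_s),dY_s\rangle$. By (F2), the power $5/4$ of the length of the integrand is at most $C$ times the martingale $\E[|\nH g(\xi_t)|^{5/4}\mid\mathcal F_s]$. Apply Doob's inequality in $L^{6/5}$ and the Burkholder--Davis--Gundy inequality.
\end{proof}

\subsection{The interacting system}
An \emph{interaction} is a smooth map $b=(b_1,\dots,b_n):M^n\to(\R^m)^n$. We write $\LL$ and $P_t$ for the generator and the semigroup of \eqref{e.system}. The space $M^n$ carries the product metric, so that
\[
d(x,x')^2=\sum_id(x_i,x_i')^2,\qquad |\nabla f|^2=\sum_i|\nabla_if|^2,\qquad |\nH f|^2=\sum_i|\nabla_{\mathcal H,i}f|^2 .
\]
We shall often use the identity
\begin{equation}\label{e.var}
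\Var_tf:=P_tf^2-(P_tf)^2=\int_0^tP_{t-s}|\nH P_sf|^2\,ds .
\end{equation}

Let $x^{i,z}$ be the configuration $x$ with its $i$th coordinate replaced by $z\in M$. The influence of site $i$ on the others is the vector $\Delta_ib(x,z)\in(\R^m)^n$ whose $j$th component is $b_j(x^{i,z})-b_j(x)$ for $j\neq i$, and $0$ for $j=i$. We measure interactions in two ways:
\begin{align*}
\|b\|_*&=\sup\Big\{\Big|\sum_iv_i\,\Delta_ib(x,z_i)\Big|:\ x,z\in M^n,\ v\in\R^n,\ |v|\leqslant1\Big\},\\
\|b\|_{\Lip}&=\max\Big\{\sup_{i,x}|b_i(x)|,\ \sup_x\|Db(x)\|_{\mathrm{op}}\Big\}.
\end{align*}
Both involve operator norms of signed matrices. For example, let $J$ have zero diagonal and let $g:M\to\R^m$ be smooth. If $b_i=\sum_jJ_{ij}g(x_j)$, then $\|b\|_*\leqslant2\|g\|_\infty\|J\|$. If $b_i=\psi(x_i,\sum_jJ_{ij}g(x_j))$, then $\|b\|_{\Lip}\leqslant C\|\psi\|_{C^1}(1+\|J\|)$.

Given a site $i$ and a continuous path $\omega$ in $M^n$, the \emph{diffusion in the field of $\omega$} is the process on $M$ with time-dependent generator $L+\sum_ab_i^a(\omega(t)^{i,\,\cdot})V_a$.

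\begin{assumption}[One-site mixing]\label{a.D}
There is $T_0>0$ such that, for every $i$ and $\omega$, the laws at time $T_0$ of the diffusion in the field of $\omega$ from any two starting points are at total variation distance at most $1/2$.
\end{assumption}

We verify this assumption in Proposition \ref{p.examples}, with $T_0$ independent of $n$.

\section{Coupling results}\label{s.3}

In this section $M$ is compact and $\eps=\|b\|_*$. For a function $f$ on $M^n$ let
\[
\osc_if(x)=\sup_{z,z'\in M}|f(x^{i,z})-f(x^{i,z'})|,\qquad |\osc f|^2=\sum_i(\osc_if)^2 .
\]

Fix $x,z\in M^n$ and $T>0$, and let $X$ solve \eqref{e.system} from $x$. We compare $X$ simultaneously with the $n$ systems started from the points $x^{i,z_i}$. To do this, we attach to each site a \emph{ghost} $\widehat X_i$, which feels the other sites but does not act on them:
\[
d\widehat X_i=V_0(\widehat X_i)\,dt+\sum_aV_a(\widehat X_i)\circ\big(d\widehat B_i^a+b_i^a(X^{i,\widehat X_i})\,dt\big),\qquad \widehat X_i(0)=z_i .
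\]
Here $\widehat B_1,\dots,\widehat B_n$ are additional independent Brownian motions. Define exponential martingales, started at $1$, by
\[
d\widehat S_i=\widehat S_i\,\langle\Delta_ib(X,\widehat X_i),dB\rangle,\qquad dS_i=S_i\,\langle\Delta_ib(X,x_i),dB\rangle ,
\]
and put $\kappa=(e^{\eps^2T}-1)^{1/2}$. The first of these exchanges site $i$ with its ghost. The second hides site $i$ from the others.

\begin{lemma}\label{l.cavity}
\begin{enumerate}
\item[(i)] Under $\widehat S_i(T)\PP$, the process $X^{i,\widehat X_i}$ solves \eqref{e.system} from $x^{i,z_i}$ on $[0,T]$.
\item[(ii)] Under $\Q_i=S_i(T)\PP$, the paths $(X_j)_{j\neq i}$ are functionals of a Brownian motion independent of $(B_i,\widehat B_i)$. Conditionally on these paths, $X_i$ and $\widehat X_i$ are diffusions in their field.
\item[(iii)] For $v\in\R^n$ we have $\|\sum_iv_i(\widehat S_i(T)-1)\|_2\leqslant\kappa|v|$, and the same holds for the $S_i$.
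\end{enumerate}
\end{lemma}

\begin{proof}
By Girsanov's theorem, the two changes of measure replace the drift $b_j(X)$, for $j\neq i$, by $b_j(X^{i,\widehat X_i})$ and by $b_j(X^{i,x_i})$ respectively. They do not affect $B_i$ or $\widehat B_i$. This gives (i). In the second case the sites $j\neq i$ solve a closed equation with smooth coefficients, which gives (ii).

Since $|\Delta_ib|\leqslant\eps$, we have $\E\widehat S_i(t)^2\leqslant e^{\eps^2t}$. By the definition of $\|b\|_*$,
\[
\E\Big(\sum_iv_i(\widehat S_i(T)-1)\Big)^2=\E\int_0^T\Big|\sum_iv_i\widehat S_i\,\Delta_ib(X,\widehat X_i)\Big|^2dt\leqslant\eps^2\int_0^Te^{\eps^2t}|v|^2dt=\kappa^2|v|^2 .
\]
The proof for the $S_i$ is the same.
\end{proof}

The next lemma is an Efron--Stein inequality for the interacting paths.

\begin{lemma}\label{l.ES}
If $\kappa\leqslant1/3$, then $\Var_Tf\leqslant P_T|\osc f|^2$ for all smooth $f$.
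\end{lemma}

\begin{proof}
By It\^o's formula, $f(X_T)-P_Tf(x)=\sum_iM_i(T)$, where $M_i=\int\langle u_i,dB_i\rangle$ and the $u_i$ are bounded. Put $m_i=\E M_i(T)^2$, so that $\sum_im_i=\Var_Tf(x)=:\sigma^2$. Let
\[
K_i(t)=S_i(t)\int_0^tS_i^{-1}\langle u_i,dB_i\rangle .
\]
The $i$th component of $\Delta_ib$ vanishes, so $dK_i=dM_i+K_i\langle\Delta_ib(X,x_i),dB\rangle$. Gronwall's lemma gives $\E K_i(t)^2\leqslant m_ie^{\eps^2t}$. Hence
\[
\E\Big(\sum_i(K_i-M_i)(T)\Big)^2\leqslant\eps^2\int_0^T\sum_i\E K_i(t)^2\,dt\leqslant\kappa^2\sigma^2 .
\]

Let $f_i(y)$ be the midpoint of the range of $z\mapsto f(y^{i,z})$. It does not depend on $y_i$, and $|f-f_i|\leqslant\frac12\osc_if$. By Lemma \ref{l.cavity}(ii), under $\Q_i$ the variable $f_i(X_T)$ is a constant plus a stochastic integral against the Brownian motions driving the other sites. So it is orthogonal to integrals against $B_i$, that is, $\E[f_i(X_T)K_i(T)]=0$. Therefore
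\begin{align*}
\sigma^2&=\sum_i\E\big[(f-f_i)(X_T)K_i(T)\big]-\E\Big[f(X_T)\sum_i(K_i-M_i)(T)\Big]\\
&\leqslant\tfrac12\sqrt{1+\kappa^2}\,\big(P_T|\osc f|^2(x)\big)^{1/2}\sigma+\kappa\sigma^2 .
\end{align*}
The claim follows because $\sqrt{1+\kappa^2}\leqslant2(1-\kappa)$.
\end{proof}

We can now prove the main theorem on coupling.

\begin{theorem}\label{t.coupling}
Suppose that Assumption \ref{a.D} holds and that $\|b\|_*\leqslant1/(50\sqrt{T_0})$. Then for all $t\geqslant0$ and all smooth $f$,
\begin{equation}\label{e.osc}
|\osc P_tf|^2\leqslant25\cdot2^{-t/(2T_0)}\,P_t|\osc f|^2 .
\end{equation}
From any two starting points there is a coupling of \eqref{e.system} with
\[
\PP(\tau>t)\leqslant5\,n^{3/2}\,2^{-t/(4T_0)}\quad\text{for all }t\geqslant0 .
\]
The invariant probability measure $\pi$ is unique, and $\Var_\pi f\leqslant\frac43\pi(|\osc f|^2)$.
\end{theorem}

\begin{proof}
Let $T\leqslant4T_0$, so that $\kappa\leqslant1/20$. Put $\theta=1/16$ if $T=4T_0$, and $\theta=1$ otherwise. By Assumption \ref{a.D} and the Markov property, $\theta$ bounds the total variation distance at time $T$ between two diffusions in the same field.

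All processes below are evaluated at time $T$. Let $\delta_i=f(X^{i,\widehat X_i})-f(X)$, so that $|\delta_i|\leqslant\osc_if(X)$. Lemma \ref{l.cavity}(i) gives
\[
P_Tf(x^{i,z_i})-P_Tf(x)=\E[(\widehat S_i-1)f(X)]+\E[(\widehat S_i-S_i)\delta_i]+\E_{\Q_i}\delta_i .
\]
We bound each term in $\ell^2$ as a vector indexed by $i$. Write $R=(P_T|\osc f|^2(x))^{1/2}$.

By Lemma \ref{l.cavity}(iii) and duality, the first vector has length at most $\kappa(\Var_Tf(x))^{1/2}$. This is at most $\kappa R$ by Lemma \ref{l.ES}. The second has length at most $2\kappa R$, since $\|\widehat S_i-S_i\|_2\leqslant2\kappa$. For the third, condition on the paths of the sites $j\neq i$ on the whole of $[0,T]$. They determine the function $f(X_T^{i,\,\cdot})$, so Lemma \ref{l.cavity}(ii) gives
\[
|\E_{\Q_i}\delta_i|\leqslant\theta\,\E[S_i\osc_if(X)]\leqslant\theta\sqrt{1+\kappa^2}\,\|\osc_if(X)\|_2 .
\]

Choose each $z_i$ to maximize $|P_Tf(x^{i,z_i})-P_Tf(x)|$. We obtain
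\[
|\osc P_Tf|\leqslant2\big(3\kappa+\theta\sqrt{1+\kappa^2}\big)\big(P_T|\osc f|^2\big)^{1/2}.
\]
The factor is at most $1/2$ for $T=4T_0$, and at most $5/2$ for $T\leqslant4T_0$. Iteration gives \eqref{e.osc}.

If $0\leqslant f\leqslant1$, then $|\osc f|^2\leqslant n$. Changing the coordinates one at a time, we get $|P_tf(x)-P_tf(x')|\leqslant5n^{3/2}2^{-t/(4T_0)}$. This bounds the total variation distance, so a maximal coupling has the stated tail. An invariant measure exists by compactness, and it is unique by the same bound. Finally, with $T=4T_0$,
\[
\Var_\pi f=\sum_{j\geqslant0}\pi(\Var_TP_{jT}f)\leqslant\sum_{j\geqslant0}4^{-j}\pi(|\osc f|^2). \qedhere
\]
\end{proof}

In spin glass models the local fields $b_i$ can be of order $\sqrt n$. Parts (ii) and (iii) of the next proposition allow this. We write $\T=\R/2\pi\mathbb Z$.

\begin{prop}\label{p.examples}
Assumption \ref{a.D} holds in each of the following cases.
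\begin{enumerate}
\item[(i)] Assumption \ref{a.H} holds and $|b_i|\leqslant A$ for all $i$. Here $T_0$ depends only on the vector fields and on $A$.
\item[(ii)] The fields $V_1,\dots,V_m$ are bracket generating, $V_0,\dots,V_m$ preserve a smooth volume, and $b_i$ does not depend on $x_i$. Here $T_0$ depends only on the vector fields.
\item[(iii)] $M=\T$, $m=1$, $V_1=\partial_\theta$, $V_0=0$, and $b_i$ is a trigonometric polynomial of degree at most one in $x_i$. Here $T_0=5$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Take $T$ from Lemma \ref{l.single}, and let $q$ be the transition kernel at time $T$ in a given field. Girsanov's theorem and the Cauchy--Schwarz inequality give $q(x,E)\geqslant e^{-A^2T}p_T(x,E)^2$. Either $E$ or its complement has $\mu$-measure at least $1/2$. So $q(x,E)-q(x',E)\leqslant1-e^{-A^2T}/16$, and we iterate.

In (ii) and (iii) it suffices, by weak approximation, to treat smooth initial densities. Let $w_t$ be the difference of the two densities at time $t$. It has mean zero, and $\|w_t\|_1$ is non-increasing and at most $2$.

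(ii) The first order part of the generator is antisymmetric, so $\frac d{dt}\|w\|_2^2=-\|\nH w\|_2^2$. H\"ormander's subelliptic estimate, with Rellich's theorem and the connectedness of $M$, gives $\|w\|_p\leqslant C\|\nH w\|_2$ for some $p>2$. Interpolating between $L^1$ and $L^p$, we get $\frac d{dt}\|w\|_2^2\leqslant-c\|w\|_2^{2+\gamma}$ for some $\gamma>0$. Hence $\|w_t\|_2\leqslant Ct^{-1/\gamma}$, uniformly in the field.

(iii) The drift has the form $\nu(t)+\operatorname{Im}(h(t)e^{-\ii\theta})$. The Fourier coefficients $c_k=\int e^{\ii k\theta}w\,d\theta$ satisfy $c_0=0$, $|c_k|\leqslant2$ and
\[
\dot c_k=\big(\ii k\nu-\tfrac12k^2\big)c_k+\tfrac k2\big(hc_{k-1}-\bar hc_{k+1}\big).
\]
Put $\mathcal E=\sum_{k\geqslant1}|c_k|^2/k$ and $\mathcal I=\sum_{k\geqslant1}k|c_k|^2$. The terms containing $h$ cancel in $\dot{\mathcal E}$, and we get $\dot{\mathcal E}=-\mathcal I$. The Cauchy--Schwarz inequality gives $\mathcal E^2\leqslant\mathcal I\sum4k^{-3}\leqslant5\mathcal I$, so $\mathcal E(1)\leqslant5$. Since $\mathcal I\geqslant\mathcal E$, we have $\mathcal E(4)\leqslant5e^{-3}<1/4$. So $\mathcal I(t)\leqslant1/4$ for some $t\in[4,5]$. At this time $\frac12\|w\|_1\leqslant(\mathcal I/2)^{1/2}<1/2$.
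\end{proof}

Part (ii) covers Brownian motions on compact quotients of any Carnot group, with interaction $\sum_{j\neq i}J_{ij}g(x_j)$. Part (iii) gives the following.

\begin{corollary}\label{c.kuramoto}
Let $J$ be a complex $n\times n$ matrix with zero diagonal and $\|J\|\leqslant1/250$, and let $\nu_1,\dots,\nu_n\in\R$. Any two solutions of
\[
d\theta_i=\nu_i\,dt+\sum_j\operatorname{Im}\big(J_{ij}e^{\ii(\theta_j-\theta_i)}\big)dt+dB_i
\]
on $\T^n$ can be coupled so that $\PP(\tau>t)\leqslant5n^{3/2}2^{-t/20}$.
\end{corollary}

\begin{proof}
Here $\|b\|_*\leqslant2\|J\|\leqslant1/(50\sqrt5)$.
\end{proof}

\begin{rem}
The order $\log n$ is optimal. For $J=0$ and $\nu=0$, the sum $\sum_i\cos\theta_i(t)$ has variance at most $n$, and its mean is $\pm ne^{-t/2}$ for suitable starting points.
\end{rem}

\section{Gradient estimates}\label{s.4}

In this section $\eps=\|b\|_{\Lip}$. Constants may depend on $M$ and on the vector fields, but never on $n$, $b$ or $f$. We need two lemmas. The first removes a variance from the right-hand side of a gradient estimate.

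\begin{lemma}\label{l.gronwall}
Let $\Lambda$ be $\nabla$ or $\nH$. Suppose that $|\Lambda P_tf|^2\leqslant K(P_t|\Lambda f|^2+\Var_tf)$ on $M^n$ for all $t\leqslant T$. Then $|\Lambda P_tf|^2+\Var_tf\leqslant K'P_t|\Lambda f|^2$ for $t\leqslant T$, where $K'$ depends only on $K$, $T$ and the vector fields.
\end{lemma}

\begin{proof}
Let $\psi(s)=P_{t-s}|\Lambda P_sf|^2(x)$. By \eqref{e.var}, $P_{t-s}\Var_sf(x)\leqslant C\int_0^s\psi$. So $\psi(s)\leqslant K\psi(0)+CK\int_0^s\psi$, and Gronwall's lemma applies.
\end{proof}

The second lemma is an infinitesimal version of the construction in Section \ref{s.3}. Fix $x\in M^n$ and a time $t$ in one of the following ranges:
\begin{enumerate}
\item[(A)] Assumption \ref{a.H} holds, $\eps\leqslant1$ and $t\leqslant T$; constants may depend on $T$.
\item[(B)] $L$ is a sub-Laplacian and $t\leqslant c_*/(1+\eps^2)$, where $c_*\in(0,1]$ is a small constant fixed below.
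\end{enumerate}
In both ranges $\eps^2t$ is bounded. Under a measure $\PP^0$, let $X_1,\dots,X_n$ be independent $L$-diffusions started at $x_1,\dots,x_n$. Let $Y_i$ be their driving Brownian motions and $\Phi_i$ their derivative flows. Put
\[
Z=\exp\Big(\int_0^t\langle b(X),dY\rangle-\frac12\int_0^t|b(X)|^2ds\Big),\qquad\PP=Z\,\PP^0 .
\]
Under $\PP$, the process $X$ solves \eqref{e.system} with $B=Y-\int b(X)\,ds$. Expectations and norms without a label refer to $\PP$.

This time we cut site $i$ off completely. Let $\gamma_i$ be the vector $\Delta_ib(X,x_i)$ with its $i$th component replaced by $-b_i(X)$, and let
\[
S_i=\exp\Big(\int_0^t\langle\gamma_i,dB\rangle-\frac12\int_0^t|\gamma_i|^2ds\Big),\qquad\Q_i=S_i\,\PP .
\]
As in Lemma \ref{l.cavity}, under $\Q_i$ the process $Y_i$ is a Brownian motion independent of $\mathcal G_i=\sigma(Y_j(s):j\neq i,\ s\leqslant t)$.

We have $|\gamma_i|\leqslant\eps(1+d(X_i,x_i))$, and the Cauchy--Schwarz inequality gives
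\[
(\E_{\Q_i}S_i^p)^2\leqslant\E_{\Q_i}\exp\Big((2p^2+p)\int_0^t|\gamma_i|^2ds\Big).
\]
If $M$ is compact, $d$ is bounded. On a Carnot group $\sup_{s\leqslant1}d(\xi_s,\xi_0)$ has Gaussian tails \cite[Chapter 13]{FV}. So we can fix $c_*$ in such a way that, in both ranges,
\begin{equation}\label{e.moments}
\E_{\Q_i}S_i^p\leqslant C\quad\text{for }|p|\leqslant5 .
\end{equation}
In particular $\|F\|_p\leqslant C\|F\|_{L^{2p}(\Q_i)}$ for all $p\geqslant1$. Hence the bounds in (F1), applied to site $i$, also hold under $\PP$.

\begin{lemma}\label{l.derivative}
Let $f$ be smooth, $v\in T_xM^n$ and $I_i=\E\langle\nabla_if(X_t),\Phi_i(t)v_i\rangle$.
\begin{enumerate}
\item[(i)] $\big|\langle\nabla P_tf(x),v\rangle-\sum_iI_i\big|\leqslant C\eps\sqrt t\,|v|\,(\Var_tf(x))^{1/2}$.
\item[(ii)] If $t\leqslant1$ and \eqref{e.KS} holds for $v_i$ with $\kappa=\kappa_i$, then $|I_i|\leqslant C\kappa_i\|f\|_\infty$.
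\item[(iii)] If in addition $L$ is a sub-Laplacian, then $|I_i|\leqslant C\kappa_i\sqrt t\,\|\nabla_{\mathcal H,i}f(X_t)\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $n$ all coefficients are smooth and $b$ is bounded, so we may differentiate $P_tf(x)=\E^0[Zf(X_t)]$ under the expectation. This gives
\[
\langle\nabla P_tf(x),v\rangle=\sum_iI_i+\E[f(X_t)\mathcal N],\qquad\mathcal N=\int_0^t\big\langle Db(X_s)\,(\Phi_i(s)v_i)_{i},\,dB_s\big\rangle .
\]
The variable $\mathcal N$ is centered, and $\E\mathcal N^2\leqslant\eps^2\int_0^t\sum_i\E|\Phi_i(s)v_i|^2ds\leqslant C\eps^2t|v|^2$. This proves (i).

Let $u$ be the functional of $Y_i$ given by \eqref{e.KS}, and let $\DD$ act on $Y_i$ only. Integration by parts under $\PP^0$ gives
\[
I_i=\E^0[Z\,\DD_u(f(X_t))]=\E[f(X_t)\Theta],\qquad\Theta=\DD^*u-\DD_u\log Z .
\]
Since $\DD$ annihilates functionals of the other sites, we also have $\E[\Theta\mid\mathcal G_i]=0$. Moreover,
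\[
\DD_r\log Z=b_i(X_r)+\int_r^t\big\langle D_{x_i}b(X_s)\,\DD_rX_i(s),\,dB_s\big\rangle .
\]
By the Burkholder--Davis--Gundy inequality this has $L^{12}$ norm at most $C\eps$. So the Cameron--Martin norm of $\DD\log Z$ has $L^{12}$ norm at most $C\eps\sqrt t\leqslant C$. Therefore $\|\Theta\|_6\leqslant C\kappa_i$, which proves (ii).

For (iii), put $\bar f=\E_{\Q_i}[f(X_t)\mid\mathcal G_i]$. Then $I_i=\E_{\Q_i}[(f(X_t)-\bar f)\,\Theta/S_i]$. Under $\Q_i$ and conditionally on $\mathcal G_i$, site $i$ is a free $L$-diffusion. So Lemma \ref{l.poincare} and H\"older's inequality give
\[
|I_i|\leqslant C\sqrt t\,\|\nabla_{\mathcal H,i}f(X_t)\|_{L^{3/2}(\Q_i)}\,\|\Theta/S_i\|_{L^3(\Q_i)} .
\]
Finally, $\E_{\Q_i}|F|^{3/2}\leqslant(\E S_i^4)^{1/4}(\E F^2)^{3/4}$ for every $F$, and $\E_{\Q_i}|\Theta/S_i|^3\leqslant(\E S_i^{-4})^{1/2}(\E\Theta^6)^{1/2}$. We conclude by \eqref{e.moments}.
\end{proof}

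The first theorem says that a weakly interacting system forgets its starting point at almost the rate of a single site.

\begin{theorem}\label{t.gradient}
Suppose that Assumption \ref{a.H} holds, and let $0<\lambda<\lambda_0$. There are $\eps_0\in(0,1]$ and $C$ such that, for every $n$ and every interaction with $\|b\|_{\Lip}\leqslant\eps_0$,
\begin{equation}\label{e.gradient}
|\nabla P_tf|^2\leqslant Ce^{-2\lambda t}P_t|\nabla f|^2\quad\text{for all }t\geqslant0\text{ and all smooth }f.
\end{equation}
\end{theorem}

\begin{proof}
Take $T\geqslant1$ from Lemma \ref{l.single} and work in range (A). The Cauchy--Schwarz inequality gives $|I_i|\leqslant C|v_i|\,\|\nabla_if(X_t)\|_2$. So Lemma \ref{l.derivative}(i) and Lemma \ref{l.gronwall} show that
\begin{equation}\label{e.crude}
|\nabla P_tf|^2+\Var_tf\leqslant CP_t|\nabla f|^2,\qquad t\leqslant T.
\end{equation}

At $t=T$ we improve the bound on $I_i$ by writing
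\[
I_i=\E\big[(1-S_i)\langle\nabla_if(X_T),\Phi_i(T)v_i\rangle\big]+\E_{\Q_i}\langle\nabla_if(X_T),\Phi_i(T)v_i\rangle .
\]
Since $|\gamma_i|\leqslant C\eps$, we have $\|1-S_i\|_4\leqslant C\eps$. So the first term is at most $C\eps|v_i|\,\|\nabla_if(X_T)\|_2$ in absolute value. Conditionally on $\mathcal G_i$, the second term equals $\langle\nabla p_Tg(x_i),v_i\rangle$ with $g=f(X_T^{i,\,\cdot})$. By Lemma \ref{l.single}, its absolute value is at most
\[
\tfrac12e^{-\lambda T}|v_i|\,\E\big[S_i|\nabla_if(X_T)|\big]\leqslant\big(\tfrac12e^{-\lambda T}+C\eps\big)|v_i|\,\|\nabla_if(X_T)\|_2 .
\]
Sum over $i$, and use Lemma \ref{l.derivative}(i) and \eqref{e.crude}. The result is
\[
|\nabla P_Tf|\leqslant\big(\tfrac12e^{-\lambda T}+C\eps\big)\big(P_T|\nabla f|^2\big)^{1/2}.
\]
For small $\eps_0$ the factor is at most $e^{-\lambda T}$. Iterate this bound, and use \eqref{e.crude} for the remaining time.
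\end{proof}

\begin{corollary}\label{c.gradient}
In the setting of Theorem \ref{t.gradient} the following hold, with $c$ and $C$ independent of $n$.
\begin{enumerate}
\item[(i)] For all $x,x',t$ there is a coupling with $\E\,d(X_t,X_t')^2\leqslant Ce^{-2\lambda t}d(x,x')^2$.
\item[(ii)] For all $x,x'$ there is a coupling with $\PP(\tau>t)\leqslant Cne^{-\lambda t}$ for all $t$.
\item[(iii)] The invariant probability measure $\pi$ is unique, and $\Var_\pi f\leqslant C\pi(|\nabla f|^2)$. If $f$ is $1$-Lipschitz, then $\pi(|f-\pi f|\geqslant r)\leqslant2e^{-cr^2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The kernels $P_t(x,\cdot)$ are absolutely continuous, so \eqref{e.gradient} extends to Lipschitz functions by mollification. By Kuwada's duality \cite{Kuw} it is then equivalent to (i).

Lemma \ref{l.derivative} at $t=1$ gives $|\nabla P_1f|\leqslant C\sqrt n\,\|f\|_\infty$. The diameter of $M^n$ is of order $\sqrt n$. So \eqref{e.gradient} bounds the total variation distance by $Cne^{-\lambda t}$, which gives (ii) and the uniqueness of $\pi$.

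The Poincar\'e inequality follows from \eqref{e.var} and \eqref{e.gradient} as $t\to\infty$. If $f$ is smooth and $1$-Lipschitz, the martingale $P_{t-s}f(X_s)$ has quadratic variation at most $C\int_0^\infty e^{-2\lambda s}ds$. It therefore has Gaussian tails, uniformly in $t$. Let $t\to\infty$, and approximate to remove the smoothness of $f$.
\end{proof}

\begin{rem}\label{r.lookahead}
A look-ahead of bounded length suffices for fast coupling. Choose $T$, independent of $n$, so that the factor in (i) is at most $1/4$. On each of $O(\log n)$ successive intervals of length $T$, couple the endpoints as in (i) and fill in the paths with bridges. The expected distance is then at most $1/n$. Since $|\nabla P_1f|\leqslant C\sqrt n\|f\|_\infty$, a maximal coupling on one more unit interval fails with probability $O(n^{-1/2})$.
\end{rem}

We now prove the Driver--Melcher inequality for the interacting system. Its first part has no smallness assumption.

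\begin{theorem}\label{t.horizontal}
Let $L$ be a sub-Laplacian on a Carnot group or on a compact manifold. There is a constant $C$ such that, for every $n$, every interaction $b$ and every smooth $f$,
\begin{equation}\label{e.horizontal}
|\nH P_tf|^2\leqslant C\exp\big(C(1+\|b\|_{\Lip}^2)\,t\big)\,P_t|\nH f|^2,\qquad t\geqslant0 .
\end{equation}
Suppose that $M$ is compact, and that $\lambda$ and $\|b\|_{\Lip}\leqslant\eps_0$ are as in Theorem \ref{t.gradient}. Then, with $C$ independent of $n$,
\[
|\nH P_tf|^2\leqslant Ce^{-2\lambda t}P_t|\nH f|^2\qquad\text{and}\qquad\Var_\pi f\leqslant C\pi(|\nH f|^2).
\]
\end{theorem}

\begin{proof}
Work in range (B). Given $\zeta\in(\R^m)^n$, let $v_i=\sum_a\zeta_i^aV_a(x_i)$. By (F1) we may take $\kappa_i=|\zeta_i|/\sqrt t$. Lemma \ref{l.derivative}(iii) then gives $|I_i|\leqslant C|\zeta_i|\,\|\nabla_{\mathcal H,i}f(X_t)\|_2$. Together with part (i) of that lemma, this yields
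\[
|\nH P_tf|^2\leqslant C\big(P_t|\nH f|^2+\Var_tf\big),\qquad t\leqslant c_*/(1+\eps^2).
\]
Lemma \ref{l.gronwall} removes the variance, and iteration proves \eqref{e.horizontal}.

Now let $M$ be compact and $\eps\leqslant\eps_0$. Apply Lemma \ref{l.derivative} in range (A) at $t=1$, with arbitrary $v$ and $\kappa_i=|v_i|$. By \eqref{e.var} and \eqref{e.horizontal}, we obtain a bound on the full gradient:
\[
|\nabla P_1f|^2\leqslant C\big(P_1|\nH f|^2+\Var_1f\big)\leqslant CP_1|\nH f|^2 .
\]
For $t\geqslant1$, apply \eqref{e.gradient} to $P_1f$ and use $|\nH\cdot|\leqslant C|\nabla\cdot|$. For $t\leqslant1$, use \eqref{e.horizontal}. This proves the decay. The Poincar\'e inequality follows from \eqref{e.var} as $t\to\infty$.
\end{proof}

\section{Markovian couplings}\label{s.5}

We now assume, in addition to Assumption \ref{a.H}, that there is a smooth map $\theta:M\to\T$ with
\begin{equation}\label{e.factor}
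V_1\theta=1,\qquad V_a\theta=0\quad\text{for }a\neq1 .
\end{equation}
This holds for Brownian motion on the circle. It also holds for Brownian motion on the quotient of the Heisenberg group by a lattice which projects onto $(2\pi\mathbb Z)^2$. For $b=0$ on the circle, coupling the sites one by one is Markovian and takes time $O(\log n)$. We show that an arbitrarily weak interaction can destroy this.

We shall arrange that certain coordinates $h_i$ of the system are almost martingales, and that their covariance matrices reveal the whole configuration. Under a Markovian coupling, two martingales with different covariances cannot have the same increments. A disagreement at a few sites therefore forces noise into the difference at most of the other sites. This resembles the damage spreading observed in spin glasses for the synchronous coupling \cite{DW}.

We first take $M=\T$ and $n=13N$ with $N$ even, and write $x=(x_1,\dots,x_N)$ with \emph{blocks} $x_i\in\T^{13}$. Until the end of the section, $c$ and $C$ are absolute constants, and $|\cdot|$ on a torus is the distance to $0$.

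Kashin's theorem (see \cite[Lecture 4]{Ball}) gives, for every $q$, an orthogonal matrix $U$ of size $q$ with $\|\zeta\|_1+\|U\zeta\|_1\geqslant c\sqrt q\,|\zeta|$ for all $\zeta\in\R^q$. Take $q=13N$, and let $J=\left(\begin{smallmatrix}0&U\\U&0\end{smallmatrix}\right)$ act on $(\R^{26})^N$. Then $\|\zeta\|_1+\|J\zeta\|_1\geqslant c\sqrt N|\zeta|$, and a set $S$ of blocks contributes at most $C\sqrt{\#S}\,|\zeta|$ to the left side. By the Cauchy--Schwarz inequality, there is an absolute $c_1>0$ such that
\begin{equation}\label{e.kashin}
\sum_{i\notin S}\big(|\zeta_i|^2+|(J\zeta)_i|^2\big)\geqslant c_1|\zeta|^2\qquad\text{whenever }\#S\leqslant c_1N .
\end{equation}
Let $g(x)\in(\R^{26})^N$ list the cosines and sines of all the angles, and put $y(x)=Jg(x)$. Note that $y_i$ does not depend on $x_i$.

Let $\alpha>0$ be smaller than a suitable absolute constant. Let $k$ be an integer which is large depending on $\alpha$, and put
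\[
\sigma=\alpha/k^2,\qquad\eta=\sigma^8 .
\]
Define real functions $A_1,\dots,A_6$ of $(\theta,\phi)\in\T\times\R^2$ by
\[
A_1+\ii A_2=\alpha e^{\ii\theta},\qquad A_3+\ii A_4=\frac\sigma ke^{\ii(k\theta+\phi_1)},\qquad A_5+\ii A_6=\frac\sigma ke^{\ii(k\theta+\phi_2)} .
\]
For $\mathsf x\in\T^{13}$ and $\mathsf y\in(\R^2)^{13}$, with indices $a$ taken modulo $13$, let
\[
H^a(\mathsf x,\mathsf y)=\mathsf x^a+\sum_{s=1}^6A_s(\mathsf x^{a-s},\mathsf y^{a-s})\in\T,\qquad E=D_{\mathsf x}H-I,\qquad\beta=-\tfrac12(I+E)^{-1}\Delta_{\mathsf x}H .
\]
Here $\Delta_{\mathsf x}$ is the Laplacian on $\T^{13}$. The interaction and the new coordinates are
\[
b_i(x)=\beta(x_i,y_i(x)),\qquad h_i(x)=H(x_i,y_i(x)).
\]

Since $\sigma k^2=\alpha$, we have $|\beta|+|D\beta|+|D_{\mathsf y}^2\beta|\leqslant C\alpha$. Hence $\|b\|_{\Lip}\leqslant C\alpha$. Let $J_{il}$ be the $26\times2$ submatrix of $J$ corresponding to block $i$ and angle $l$. The matrix $(|J_{il}|^2)$ has bounded row and column sums, so it is bounded on $\ell^2$. Changing angle $l$ changes the drift of its own block by $O(\alpha)$. It changes any other $b_i$ by $D_{\mathsf y}\beta(x_i,y_i)J_{il}\zeta_l+O(\alpha|J_{il}|^2)$, where $\zeta_l\in\R^2$ and $|\zeta_l|\leqslant2$. So also $\|b\|_*\leqslant C\alpha$.

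Put $w_i=\LL y_i$ and $q_i=Dy_i(Dy_i)^{\top}$. By the choice of $\beta$, the process $h_i(X_t)$ has drift and covariance
\begin{equation}\label{e.h}
e_i=D_{\mathsf y}H\,w_i+\tfrac12D_{\mathsf y}^2H:q_i,\qquad\Gamma_i=(I+E)(I+E)^{\top}+D_{\mathsf y}H\,q_i\,(D_{\mathsf y}H)^{\top}.
\end{equation}
For two configurations $x,x'$ we write $\delta f=f(x)-f(x')$, and set
\begin{gather*}
\rho=d(x,x'),\qquad z_i=\delta h_i\in\T^{13},\qquad s_i=|\delta e^{\ii y_i}|,\qquad W_i=(|w_i(x)|-\sqrt k)_+,\\
r_i=|\delta x_i|+|\delta y_i|+|\delta w_i|+|\delta q_i| .
\end{gather*}
The exponential in $s_i$ is taken componentwise.

\begin{lemma}\label{l.estimates}
We have $\sum_ir_i^2\leqslant C\rho^2$ and $c\rho^2\leqslant\sum_i|z_i|^2\leqslant C\rho^2$. Moreover,
\begin{align}
|\delta\Gamma_i|^2&\geqslant c\big(\alpha^2|z_i|^2+\sigma^2|\delta x_i|^2+\sigma^2s_i^2\big)-C\sigma^4r_i^2,\label{e.Gamma}\\
|\delta e_i|&\leqslant C\sigma\big(\sqrt k\,|z_i|+r_i/\sqrt k\big)+CW_i .\label{e.drift}
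\end{align}
\end{lemma}

\begin{proof}
The maps $y$ and $w=J\LL g$ are $C$-Lipschitz. We have $|q_i|\leqslant C$, and $q$ is $C$-Lipschitz because $(|J_{il}|^2)$ is bounded on $\ell^2$. This gives the bound on $\sum r_i^2$. From the definition of $H$,
\begin{equation}\label{e.z}
|z_i|\leqslant2|\delta x_i|+C\frac\sigma ks_i,\qquad|\delta x_i|\leqslant2|z_i|+C\frac\sigma ks_i .
\end{equation}
Since $\sum s_i^2\leqslant|\delta y|^2\leqslant\rho^2$, this gives the bounds on $\sum|z_i|^2$.

The only non-zero entries of $E$ are $E_{a+s,a}=\partial_\theta A_s(\mathsf x^a,\mathsf y^a)$ with $1\leqslant s\leqslant6$. So $E$ and $E^\top$ have disjoint supports. Since $|E|\leqslant C\alpha$, the difference of the first terms of $\Gamma_i$ has norm at least $c|\delta E|$. For $l=1,2$ we have $|\delta e^{\ii\phi_l}|\leqslant|\delta e^{\ii(k\theta+\phi_l)}|+k|\delta\theta|$, and $\sigma k\leqslant\alpha$. Therefore
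\[
|\delta E|^2\geqslant c(\alpha^2|\delta x_i|^2+\sigma^2s_i^2).
\]
Next, $|D_{\mathsf y}H|+|D_{\mathsf y}^2H|\leqslant C\sigma/k$, and by \eqref{e.z},
\[
|\delta D_{\mathsf y}H|+|\delta D_{\mathsf y}^2H|\leqslant C\min\{\sigma|z_i|+\sigma r_i/k,\ 1\}.
\]
So the difference of the second terms of $\Gamma_i$ is at most $C\sigma^2r_i$. Together with \eqref{e.z}, this proves \eqref{e.Gamma}. The same bounds, applied to \eqref{e.h} with $|w_i(x)|\leqslant\sqrt k+W_i$, give \eqref{e.drift}.
\end{proof}

Let $\chi:\T^{13}\to[0,1]$ be smooth, equal to $1$ for $|z|\leqslant1$ and to $0$ for $|z|\geqslant2$. Put
\[
\varphi(z)=\chi(z)\big((\eta^2+|z|^2)^{3/4}-\eta^{3/2}\big)+1-\chi(z),\qquad\ell(z)=(\eta+|z|)^{-1/2}.
\]
A direct computation gives
\begin{equation}\label{e.phi}
c|z|^2\ell\leqslant\varphi\leqslant C|z|^2\ell,\qquad|\nabla\varphi|\leqslant C|z|\ell,\qquad|\nabla^2\varphi|\leqslant C\ell,\qquad\nabla^2\varphi\geqslant c\,\ell I\ \text{ for }|z|\leqslant1 .
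\end{equation}
Our Lyapunov function is $F(x,x')=\sum_i\varphi(z_i)$. By Lemma \ref{l.estimates} it satisfies $c\rho^2\leqslant F\leqslant C\eta^{-1/2}\rho^2$. Let $W(x)=\sum_iW_i$.

\begin{lemma}\label{l.drift}
Under any Markovian coupling, $dF(X_t,X_t')=\Psi_t\,dt+d\mathcal M_t$. Here $\mathcal M$ is a martingale with $d\langle\mathcal M\rangle_t\leqslant CN\,dt$, and $|\Psi_t|\leqslant C\eta^{-1/2}N$. There are absolute constants $c_2,c_3,C_3>0$ such that, for $k$ large depending on $\alpha$,
\[
\Psi_t\geqslant c_3\alpha^2F-C_3W(X_t)\qquad\text{whenever }F\leqslant F_0:=c_2\eta^{3/2}N .
\]
\end{lemma}

\begin{proof}
In the common filtration, $h_i(X)$ and $h_i(X')$ have the drifts and covariances \eqref{e.h}. Let $m,m'$ be their martingale parts, and let $\Sigma_i\,dt$ be the covariation matrix of $m-m'$. We have
\[
\delta\Gamma_i\,dt=d\langle m-m',m\rangle+d\langle m',m-m'\rangle,\qquad|\Gamma_i|\leqslant C .
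\]
So the Kunita--Watanabe inequality gives $c|\delta\Gamma_i|^2\leqslant\tr\Sigma_i\leqslant C$, whatever the coupling. By It\^o's formula, $\Psi=\Psi'+\Psi''$ with
\[
\Psi'=\sum_i\langle\nabla\varphi(z_i),\delta e_i\rangle,\qquad\Psi''=\frac12\sum_i\tr\big(\nabla^2\varphi(z_i)\Sigma_i\big).
\]
The bounds on $\langle\mathcal M\rangle$ and $|\Psi|$ follow from \eqref{e.phi}, $\|Dh\|_{\mathrm{op}}\leqslant C$ and $|w|\leqslant C\sqrt N$.

Suppose that $F\leqslant F_0$, and put $G=\sigma\eta^{-1/4}\rho=\rho/\sigma$. At most $C\rho^2$ blocks have $|z_i|>1$, and $\sigma^4\ell\leqslant1$. So \eqref{e.Gamma} and \eqref{e.phi} give
\[
\Psi''\geqslant c\alpha^2F+c\sigma^2\eta^{-1/2}\sum_{|z_i|\leqslant\eta}\big(|\delta x_i|^2+s_i^2\big)-C\rho^2 .
\]
Let $S$ be the set of blocks with $|z_i|>\eta$ or $|\delta y_i|>1$. Then $\#S\leqslant C\eta^{-3/2}F+\rho^2\leqslant Cc_2N$, and we choose $c_2$ so that this is at most $c_1N$. Outside $S$ we have $s_i\geqslant c|\delta y_i|$. So \eqref{e.kashin}, applied to $\zeta=\delta g$, bounds the last sum from below by $c\rho^2$. Since $\rho^2=\sigma^2G^2$, for large $k$ we get
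\[
\Psi''\geqslant c(\alpha^2F+G^2).
\]

By \eqref{e.phi} we have $|z||\nabla\varphi|\leqslant C\varphi$, $|\nabla\varphi|^2\leqslant C\eta^{-1/2}\varphi$ and $|\nabla\varphi|\leqslant C$. So \eqref{e.drift} gives
\[
|\Psi'|\leqslant C\alpha k^{-3/2}F+Ck^{-1/2}\sqrt F\,G+CW .
\]
For $k$ large depending on $\alpha$, the first two terms are at most half of the lower bound for $\Psi''$.
\end{proof}

\begin{theorem}\label{t.markov}
Suppose that Assumption \ref{a.H} and \eqref{e.factor} hold. For every $\eps>0$ there is $c_\eps>0$ with the following property. For all large $n$ there are an interaction with $\|b\|_*\leqslant\eps$ and $\|b\|_{\Lip}\leqslant\eps$, and points $x,x'\in M^n$, such that every Markovian coupling of \eqref{e.system} from $x$ and $x'$ satisfies
\[
\PP\big(d(X_t,X_t')\geqslant c_\eps\sqrt n\ \text{ for all }t\leqslant e^{c_\eps n}\big)\geqslant1-e^{-c_\eps n}.
\]
\end{theorem}

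For small $\eps$, the same system has a coupling with $\PP(\tau>t)\leqslant Cne^{-\lambda t}$ by Corollary \ref{c.gradient}.

\begin{proof}
\emph{Step} 1. We reduce to the circle. Let $N$ be the largest even integer with $13N\leqslant n$. Evaluate the interaction constructed above at the angles $\theta(x_i)$ of the first $13N$ sites, and let it act on these sites along $V_1$. This changes its norms by at most a factor depending on $\theta$. By \eqref{e.factor}, the map $\theta$ is onto and takes a Markovian coupling on $M^n$ to one on $\T^{13N}$. Since $\theta$ is Lipschitz, it suffices to treat $\T^{13N}$. Fix $\alpha$ so small that both norms are at most $\eps$ and that Corollary \ref{c.gradient} applies on the torus.

\emph{Step} 2. We show that $W$ is typically small. Let $\varkappa=c_2c_3\alpha^2\eta^{3/2}/(4C_3)$, which is a constant times $k^{-24}$. Each coordinate of $w=\LL y$ is $C$-Lipschitz and has mean zero under $\pi$. So Corollary \ref{c.gradient}(iii) gives $\pi(W)\leqslant Ce^{-ck}N$. Fix $k$ so large that this is at most $\varkappa N/2$ and that Lemma \ref{l.drift} holds. The function $W$ is $C\sqrt N$-Lipschitz. Hence the set $\mathcal B=\{W>\varkappa N\}$ satisfies
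\[
\pi(\mathcal B)\leqslant2e^{-c\varkappa^2N}.
\]

\emph{Step} 3. From now on $c'$ and $C'$ may depend on $\alpha$ and $k$, but not on $N$ or on the coupling. If $F_0/2\leqslant F\leqslant F_0$ and $X_t\notin\mathcal B$, then $\Psi_t\geqslant c_3\alpha^2F_0/4=c'N$. So there is $\gamma>0$, independent of $N$, for which $e^{-\gamma F}$ has non-positive drift at such times. At all times its drift is at most $C'Ne^{-\gamma F}$.

Let $x'$ be obtained from $x$ by moving every angle to its antipode. Then $F(x,x')\geqslant cN\geqslant F_0$. Let $T_*$ be the first time that $F\leqslant F_0/2$. Optional stopping for $e^{-\gamma F}$ at $t\wedge T_*$ gives
\[
\PP(T_*\leqslant t)\leqslant(1+C'Nt)\,e^{-\gamma F_0/2}+C'N\int_0^tP_s(x,\mathcal B)\,ds .
\]
The last integral does not depend on the coupling, and its mean under $\pi$ is $t\,\pi(\mathcal B)$. Take $t=e^{c'N}$ with $c'$ small, and choose $x$ at which the integral is at most its mean. Then $\PP(T_*\leqslant t)\leqslant e^{-c'N}$ for large $N$. Before time $T_*$ we have $\rho^2\geqslant c\eta^{1/2}F\geqslant c\eta^2N$, which completes the proof.
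\end{proof}

\section{Concluding remarks}

In \cite{BK,BGM} a non-Markovian coupling gains a power of $t$. Theorems \ref{t.coupling}, \ref{t.gradient} and \ref{t.markov} show that for interacting diffusions the gain can be from $e^{cn}$ to $\log n$. By Remark \ref{r.lookahead}, a look-ahead of bounded length is enough to obtain it.

Our results have the following limitations. The ghost construction is explicit, but the couplings of the whole system come from the resulting estimates, through maximal coupling and duality. The smallness thresholds are independent of $n$, but they are not the critical temperatures of particular models. The interaction acts only along the directions of the noise, and Section \ref{s.4} requires bounded local fields. Finally, the interaction in Theorem \ref{t.markov} is designed for its purpose. We expect the same conclusion for the model of Corollary \ref{c.kuramoto} with a Gaussian matrix $J$, but we have not proved it.

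It would also be interesting to know whether Theorem \ref{t.horizontal} holds with first powers of the gradient, as it does for one site \cite{Li,BY}. That would give a logarithmic Sobolev inequality for the invariant measure, uniformly in $n$.

\end{document}
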